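# NESTED CLUSTER CPA METHODS AS RIGOROUS BOUNDS FOR DISORDERED ALLOYS

Claude

*Autonomous unpublished manuscript*

Cluster extensions of the coherent potential approximation (CPA) are usually compared numerically. We prove that the molecular CPA theories on nested cells are ordered, and that their error has a definite sign, in any dimension. The ordered quantity is the logarithmic potential of the density of states at a real energy outside the spectrum. It decreases to its exact value as cells are merged, also in the presence of short range clustering. For independent sites, periodic supercells approach the same value monotonically from below. The result holds for arbitrary non-diagonal disorder in the gap between the two pure bands, and for multiplicative disorder also below and above them. It follows that the CPA bounds from above the vibrational free energy of a mass-disordered crystal at every temperature. Under positivity conditions we order every matrix element of the Green function below the spectrum, and all shifted moments. For the equiatomic alloy with hoppings $t$ and $t'$ between like and unlike atoms, this ordering holds for all site energies exactly when $t'\le t$.

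Disorder, Coherent Potential Approximation, Cluster Theories, Rigorous Bounds.

---

The single-site CPA [1] was extended to non-diagonal disorder by Blackman, Esterling and Berk (BEB) [2]. Ventura and Barrio [3] compared the BEB theory numerically with a 2-site CPA and a nested variant of it, on the square and simple cubic lattices. Self-consistent cluster schemes can develop complex singularities [4]. The molecular CPA [5], the travelling cluster approximation [6] and the dynamical cluster approximation [7] are free of them. Their accuracy is judged from limiting cases, from finitely many exact moments, or from numerical benchmarks (see Ref. [8] for a recent one). We know of no earlier theorem that fixes the sign of the error at finite disorder, or guarantees that a larger cell does better.

The closest results come from free probability. Neu and Speicher [9] showed that the single-site CPA solves exactly a model with freely independent site energies. Arizmendi and Johnston [10] proved that, to the right of the supports, the logarithmic potential of a free convolution of scalar laws is at least that of the classical convolution. Heinävaara [11] extended this to all functions whose fourth derivative has a fixed sign. Applied one site at a time, Ref. [10] would give the simplest case of our Theorem 1, which compares the single-site CPA with the exact result for one band with independent diagonal disorder, beyond the band edges. Clusters, short range order, several orbitals and non-diagonal disorder are treated here by a different argument.

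We consider a binary alloy on $\mathbb Z^D$ with $r$ orbitals per site:

$$
H_{xy}=\delta_{xy}\sum_\alpha n_x^\alpha E_\alpha-\sum_{\alpha,\beta}n_x^\alpha\,T^{\alpha\beta}_{xy}\,n_y^\beta ,\qquad \alpha,\beta\in\{A,C\}. \tag{1}
$$

The occupations $n_x^A=n_x\in\{0,1\}$ and $n^C_x=1-n_x$ have a translation invariant law with $\langle n_x\rangle=c\in(0,1)$. The $E_\alpha$ are given Hermitian $r\times r$ matrices. The operator $\mathcal T=(T^{\alpha\beta}_{xy})$ is Hermitian, translation invariant and of finite range, with $T^{\alpha\beta}_{xx}=0$. Its entries may be complex. We denote the pure crystals by $H_A$ and $H_C$.

The model of Ref. [3], at fixed mean field levels, has $r=1$ and nearest neighbour hoppings $T^{AA}=T^{CC}=t$, $T^{AC}=T^{CA}=t'$. Its segregation parameter $p$ is defined by $\langle n_xn_y\rangle=c^2+c(1-c)p$ for neighbouring sites.

We call the disorder *multiplicative* [12] if

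$$
H_{xy}=a_{\sigma_x}\delta_{xy}-\lambda_{\sigma_x}J_{xy}\lambda_{\sigma_y}. \tag{2}
$$

Here $\sigma_x$ is the species at $x$, the $a_\alpha$ and $\lambda_\alpha>0$ are real numbers, and $J$ is non-random and may have on-site blocks. One-band diagonal disorder is of this form.

We call the law *clustering* if, in every finite box, the $n_x$ can be written as nondecreasing functions of finitely many independent real variables. Independent sites qualify. So does any law whose box marginals are positive and satisfy the FKG lattice condition, for instance the plus state of a ferromagnetic Ising model. Indeed, the lattice condition passes to marginals [13], so $\pi_k=\mathrm{Prob}(n_k=1\,|\,n_1,\dots,n_{k-1})$ is nondecreasing in its arguments. One then sets $n_k=1$ when $\xi_k>1-\pi_k$, with the $\xi_k$ independent and uniform on $[0,1]$.

The first method we compare is the molecular CPA in the BEB representation [5]. Let $P$ be a tiling of the lattice by a regular grid of equal rectangular cells. Let $u_x$ be the $2r\times r$ matrix with blocks $n_x$ and $1-n_x$, so that $u^\dagger u=1$ and $H=E_\sigma-u^\dagger\mathcal Tu$. With $G=(H-z)^{-1}$ and $g_\alpha=(E_\alpha-z)^{-1}$, the locator expansion gives

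$$
uGu^\dagger=\mathcal G[g]\equiv(1-g\mathcal T)^{-1}g,\qquad g_x=\mathrm{diag}\big(n_xg_A,\,(1-n_x)g_C\big). \tag{3}
$$

$G$ is the sum of the four species blocks of $\mathcal G[g]$.

The medium is a non-random locator $\gamma$, periodic and block diagonal over the cells. With $R=\mathcal T(1-\gamma\mathcal T)^{-1}$ one has the identity

$$
\mathcal G[\gamma+d]=\mathcal G[\gamma]+(1-\gamma\mathcal T)^{-1}\,(1-dR)^{-1}d\,(1-\mathcal T\gamma)^{-1}. \tag{4}
$$

One requires that inserting a real cell $K$ into the medium leave $\mathcal G_{KK}$ unchanged on average. By Eq. (4), at large $|z|$ this is the condition

$$
\langle\theta_K\rangle=0,\qquad \theta_K=(1-d_KR_{KK})^{-1}d_K,\qquad d_K=g_K-\gamma_K, \tag{5}
$$

where the average uses the true law of the occupations in $K$. At large $|z|$ the map $\gamma_K\mapsto\gamma_K+\langle\theta_K\rangle$ is a contraction on a small ball, so Eq. (5) has a unique small solution. This is the physical branch. We write $G^P$ for the sum of the species blocks of $\mathcal G[\gamma]$.

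We write $P\prec Q$ when each cell of $Q$ is a union of cells of $P$. Sites, dimers and plaquettes are *nested* in this sense, which differs from the use of the word in Ref. [3].

The second method is the BEB theory itself. It is the case of one-site cells, and so precedes every tiling.

The third method, for independent sites, is the supercell average. The occupations of one cell of $P$ are drawn at random and repeated periodically. The resulting infinite crystal is solved exactly, and the answer is averaged. We label it $[P]$.

To compare the methods we use the cell version of the model of Ref. [9]. For each cell take the algebra of functions of its occupations, with their true law, and form the free product of these algebras [14]. In it the $n_x$ are projections that commute within each cell. There is a tracial state $\tau$ that agrees with the true average on each cell and satisfies

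$$
\tau(h_1h_2\cdots h_m)=0 \tag{6}
$$

whenever each $h_k$ belongs to one cell and has zero mean, and consecutive cells differ. We call such products *alternating*. By repeated centring, every polynomial in the $n_x$ is a constant plus a combination of alternating products, and the constant is its trace. Inserting these projections in Eq. (1), in the order written, defines a bounded self-adjoint operator $H^P$.

**Lemma.** *For large $|z|$, $G^P_{xy}(z)=\tau\big[(H^P-z)^{-1}_{xy}\big]$.*

*Proof.* Eqs. (3) and (4) do not require occupations of different sites to commute. Take $d=g-\gamma$ on all cells. Let $\theta=\bigoplus_K\theta_K$, and let $R'$ be $R$ with its cell-diagonal blocks removed. Then

$$
(1-dR)^{-1}d=\theta+\theta R'\theta+\theta R'\theta R'\theta+\cdots .
$$

The series and its lattice sums converge absolutely at large $|z|$. By Eq. (5), each entry of each term is a sum of alternating products. Hence $\tau(\mathcal G[g])=\mathcal G[\gamma]$. ∎

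This recovers the known fact that $G^P$ continues analytically off the real axis, with a positive density of states. For a function $f$ we write $f^P_{xy}=\tau[f(H^P)_{xy}]$. The exact and supercell averages of $f(H)_{xy}$ are $f_{xy}$ and $f^{[P]}_{xy}$.

Let $\rho$, $\rho^P$ and $\rho^{[P]}$ be the densities of states per site, each of total weight $r$. To each we associate

$$
\Lambda(E)=\int\ln|\varepsilon-E|\,\rho(d\varepsilon), \tag{7}
$$

with the corresponding label. This is the mean log-determinant per site. Outside the spectrum, $-\Lambda'(E)$ is the site average of the trace of the local Green function.

**Theorem 1.** *Let the law be clustering, and let the real energy $E$ satisfy one of the following conditions.*

*(a) $E$ lies strictly above the spectrum of one pure crystal and strictly below that of the other. The hoppings $T^{AC}$ are arbitrary.*

*(b) The disorder is multiplicative, and $E$ lies strictly below both pure spectra or strictly above both.*

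*Then $E$ is outside the support of all the densities of states, and for $P\prec Q$*

$$
\Lambda^{\rm BEB}(E)\ \ge\ \Lambda^P(E)\ \ge\ \Lambda^Q(E)\ \ge\ \Lambda(E). \tag{8}
$$

*For independent sites, also*

$$
\Lambda(E)\ \ge\ \Lambda^{[Q]}(E)\ \ge\ \Lambda^{[P]}(E). \tag{9}
$$

*Both $\Lambda^Q(E)$ and $\Lambda^{[Q]}(E)$ tend to $\Lambda(E)$ as the shortest side of the cell grows.*

For one band with independent sites, the exact spectrum contains the two pure bands, each of which is an interval. With multiplicative disorder, (a) and (b) then cover every real energy outside the exact spectrum.

*Proof.* Fix a box $B$ made of cells of $Q$, and restrict all operators to $B$. The inequalities between $E$, $H_A$ and $H_C$ survive the restriction.

Let $(\mathcal M,\tau)$ be any von Neumann algebra with a faithful normal tracial state. For matrices over $\mathcal M$, let $\mathrm{Tr}$ be the matrix trace followed by $\tau$, and put $\ell(X)=\mathrm{Tr}\ln|X|$. For invertible operators this Fuglede–Kadison log-determinant [15] obeys the usual rules:

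$$
\ell(XY)=\ell(X)+\ell(Y),\qquad \ell(1-XY)=\ell(1-YX),\qquad d\,\ell(X)=\mathrm{Re}\,\mathrm{Tr}(X^{-1}dX).
$$

The second rule also holds for rectangular $X,Y$, provided $1-XY$ is invertible.

*(i) Fractional occupations.* Let $\nu=(\nu_x)_{x\in B}$ with $\nu_x\in\mathcal M$ and $0\le\nu_x\le1$. We define a smooth function $\Phi$ on this convex set.

In case (a), label the species so that $H_A<E<H_C$. Taking on-site blocks gives $g_A<0<g_C$ at $z=E$. Put

$$
\Phi(\nu)=\ell\big(1-g(\nu)\mathcal T\big),\qquad g(\nu)_x=\mathrm{diag}\big(\nu_xg_A,\,(1-\nu_x)g_C\big).
$$

To check invertibility, write $g(\nu)=sSs$, where $s=|g(\nu)|^{1/2}$ and $S=\mathrm{diag}(-1,1)$ in the species index. By (a) there is a $\delta\in(0,1]$, independent of $B$, such that

$$
Y_A=1+|g_A|^{1/2}T^{AA}|g_A|^{1/2}\ge\delta,\qquad Y_C=1-g_C^{1/2}T^{CC}g_C^{1/2}\ge\delta .
$$

In $Y=1-Ss\mathcal Ts$ the part containing $T^{AC}$ and $T^{CA}$ is anti-Hermitian. The Hermitian part of $Y$ is block diagonal, with blocks

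$$
1-\nu+\sqrt\nu\,Y_A\sqrt\nu\ \ge\delta,\qquad \nu+\sqrt{1-\nu}\,Y_C\sqrt{1-\nu}\ \ge\delta .
$$

Hence $\|Y^{-1}\|\le1/\delta$, and $(1-g\mathcal T)^{-1}=1+sY^{-1}Ss\mathcal T$ is uniformly bounded.

In case (b), put $W_\alpha=(a_\alpha-E)/\lambda_\alpha^2$ and

$$
\Phi(\nu)=\ell\big(W(\nu)-J\big),\qquad W(\nu)_x=\nu_xW_A+(1-\nu_x)W_C .
$$

The operators $W_A-J$ and $W_C-J$ are strictly definite with the same sign, and $W(\nu)-J$ lies between them. Its inverse is again uniformly bounded.

When the $\nu_x$ are projections, let $H[\nu]$ be Eq. (1) with $n_x$ replaced by $\nu_x$. In the two cases respectively,

$$
H[\nu]-E=(E_\sigma-E)\big[1-(E_\sigma-E)^{-1}u^\dagger\mathcal Tu\big],\qquad H[\nu]-E=\lambda_\sigma\big(W(\nu)-J\big)\lambda_\sigma .
$$

Therefore

$$
\ell(H[\nu]-E)=\Phi(\nu)+\sum_{x\in B}\big[\tau(\nu_x)\,k_A+(1-\tau(\nu_x))\,k_C\big], \tag{10}
$$

where $k_\alpha=\ln|\det(E_\alpha-E)|$ in (a) and $k_\alpha=2r\ln\lambda_\alpha$ in (b).

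The same factorizations bound $(H[\nu]-E)^{-1}$ uniformly. So the spectrum of $H[\nu]$ lies in a compact set that excludes $E$ and does not depend on $B$, $\mathcal M$ or $\nu$. On this set $\ln|\varepsilon-E|$ is a uniform limit of polynomials. In all the limits below, convergence of moments thus implies convergence of log-determinants.

*(ii) Mixed derivatives.* Let $\nu',\nu''$ be directions with $\nu'_x,\nu''_x\ge0$. In case (a), moving along $\nu'$ changes $g$ at the rate $-b\otimes\nu'$, where

$$
b=\mathrm{diag}(-g_A,\,g_C)>0 .
$$

The operator $R_\nu=\mathcal T(1-g(\nu)\mathcal T)^{-1}$ is Hermitian and satisfies $dR_\nu=R_\nu\,dg\,R_\nu$. Thus $\partial_{\nu'}\Phi=\mathrm{Tr}[R_\nu(b\otimes\nu')]$, and

$$
\partial_{\nu''}\partial_{\nu'}\Phi=-\mathrm{Tr}\big[R_\nu(b\otimes\nu'')R_\nu\,(b\otimes\nu')\big]\le0, \tag{11}
$$

because a product of two positive operators has nonnegative trace. In case (b), with $R_\nu=(W(\nu)-J)^{-1}$, the mixed derivative is $-(W_A-W_C)^2\,\mathrm{Tr}[R_\nu\nu''R_\nu\nu']\le0$.

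*(iii) Identifying two random variables.* This step is Lorentz's rearrangement argument [16]. Suppose each $\nu_x$ is a combination of fixed orthogonal projections with coefficients in $\{0,1\}$. Suppose these coefficients are nondecreasing functions of independent real variables. Let $\xi_1,\xi_2$ be two of the variables, with the same law, such that no coefficient depends on both. We claim that replacing $\xi_2$ by $\xi_1$ cannot increase $\langle\Phi\rangle$.

Fix the other variables and write $\Phi=\psi(\xi_1,\xi_2)$. Raising $\xi_1$ from $v$ to $w>v$ adds to $\nu$ some $\nu'\ge0$ that does not depend on $\xi_2$. Raising $\xi_2$ likewise adds some $\nu''\ge0$ that does not depend on $\xi_1$. Integrating the mixed derivative of (ii) over the resulting parallelogram gives

$$
\psi(v,v)+\psi(w,w)\le\psi(v,w)+\psi(w,v).
$$

This inequality is symmetric in $v,w$. Averaging it over independent $v,w$ with the common law, and then over the other variables, proves the claim.

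*(iv) Merging cells.* Write $n_x=\varphi_x(\xi)$ for $x\in B$, where $\xi$ is a finite vector with independent components and each $\varphi_x$ is nondecreasing.

For each cell $L$ of $Q$ take orthogonal projections $q_{L,i}$, $1\le i\le N$, of trace $1/N$, with different cells free from each other. For each cell $K$ of $P$ take similarly $e_{K,j}$, $1\le j\le N'$, of trace $1/N'$, again free for different cells. In the tensor product of these two free products define the projections

$$
\nu_x=\sum_{i,j}\varphi_x(\xi^{K,i,j})\;q_{L,i}\otimes e_{K,j},\qquad x\in K\subset L. \tag{12}
$$

We compare two ensembles. In ensemble I, all the $\xi^{K,i,j}$ are independent copies of $\xi$. In ensemble II, $\xi^{K,i,j}=\xi^{L,i}$ for all $K\subset L$ and all $j$, and the $\xi^{L,i}$ are independent copies of $\xi$.

One passes from I to II by identifying corresponding components of two copies, one pair at a time. At each stage a coefficient depends on only one version of each component, so (iii) applies. Also $\langle\tau(\nu_x)\rangle=c$ in both ensembles. By Eq. (10),

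$$
\langle\ell(H[\nu]-E)\rangle_{\rm I}\ \ge\ \langle\ell(H[\nu]-E)\rangle_{\rm II}. \tag{13}
$$

We now identify the limits of the two sides. Let $h_k$ be zero-mean functions of the occupations of cells $K_k\subset L_k$, with $K_k\ne K_{k+1}$. In ensemble I,

$$
\tau\big(h_1(\nu)\cdots h_m(\nu)\big)=\sum_{i_1,\dots,i_m}\tau(q_{L_1,i_1}\cdots q_{L_m,i_m})\;\tau(\tilde h_1\cdots\tilde h_m),
$$

$$
\tilde h_k=\sum_jh_k\big(\varphi(\xi^{K_k,i_k,j})\big)\,e_{K_k,j}.
$$

The $\tilde h_k$ are uniformly bounded, and $\tau(\tilde h_k)\to0$ in mean square as $N'\to\infty$, by the law of large numbers. Split each $\tilde h_k$ into its trace and a centred part. The fully centred term has zero trace by freeness, and every other term contains a factor $\tau(\tilde h_k)$. So at fixed $N$ the averaged trace of every alternating product tends to zero. All moments of ensemble I therefore converge to those of the free model on $P$.

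In ensemble II the index $j$ sums out. A function $h$ of the occupations of $L$ becomes $\sum_ih(\varphi(\xi^{L,i}))\,q_{L,i}$, whose trace tends to $\langle h\rangle$ as $N\to\infty$. The same centring argument shows that all moments converge to those of the free model on $Q$.

Letting $N'\to\infty$ and then $N\to\infty$ in Eq. (13), we obtain

$$
\ell(H^P_B-E)\ \ge\ \ell(H^Q_B-E). \tag{14}
$$

The argument applies to any two nested partitions of $B$. If the coarser one is the single cell $B$, its free model is the true alloy in $B$. Hence also $\ell(H^Q_B-E)\ge\langle\ln|\det(H_B-E)|\rangle$.

*(v) Supercells.* For independent sites take $\mathcal M=\mathbb C$, and use the $n_x$ themselves as the independent variables. Imposing the periods of $Q$, and then those of $P$, is a finite sequence of the replacements in (iii). With Eq. (10) this gives the finite-box form of Eq. (9).

*(vi) Infinite volume.* Let $\varrho$ be the hopping range. The $k$-th moment at a site farther than $k\varrho$ from the boundary of $B$ is not changed by the restriction. Dividing by $|B|$ and letting all sides of $B$ grow, the moments converge. The limiting densities of states are supported in the compact set of (i), and Eqs. (8) and (9) follow.

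Finally, in both methods the $k$-th moment is exact at any site farther than $k\varrho$ from the boundary of its cell. The fraction of such sites tends to one as the cell grows. Thus $\rho^Q$ and $\rho^{[Q]}$ converge to $\rho$ in moments and weakly, which proves the last assertion. ∎

Theorem 1 also controls thermodynamic integrals over the whole band. Consider a stable harmonic crystal with fixed, finite range force constants $\mathcal K\ge0$ and two masses $M_A,M_C>0$. Its dynamical matrix $H=M^{-1/2}\mathcal KM^{-1/2}$ has the form (2). The free energy per site at inverse temperature $\beta$ is

$$
F=\frac1\beta\int\ln\Big[2\sinh\frac{\beta\hbar\sqrt\varepsilon}{2}\Big]\rho(d\varepsilon),
$$

and the zero-point energy is $\frac\hbar2\int\sqrt\varepsilon\,\rho(d\varepsilon)$.

**Corollary.** *For a clustering law, any mass ratio, any temperature including zero, and $P\prec Q$,*

$$
F^{\rm CPA}\ge F^P\ge F^Q\ge F .
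$$

*For independent sites, also $F\ge F^{[Q]}\ge F^{[P]}$.*

*Proof.* Condition (b) holds for every $E<0$, so all the densities of states are supported in $[0,\infty)$. With $\omega_m=2\pi m/\beta\hbar$, the product formula for $\sinh$ gives

$$
\beta F=r\ln(\beta\hbar)+\tfrac12\Lambda(0^-)+\sum_{m\ge1}\big[\Lambda(-\omega_m^2)-r\ln\omega_m^2\big].
$$

Here $\Lambda(0^-)$ is a monotone limit, and each term of the sum is nonnegative. Since $\int_0^\infty\ln(1+\varepsilon/\omega^2)\,d\omega=\pi\sqrt\varepsilon$, the zero-point energy equals

$$
\frac{\hbar}{2\pi}\int_0^\infty\big[\Lambda(-\omega^2)-r\ln\omega^2\big]d\omega .
$$

Eqs. (8) and (9) apply to each term and to the integrand. ∎

For unfrustrated hopping one can order the Green functions themselves. Take $r=1$ and $T^{\alpha\beta}_{xy}=t_{\alpha\beta}J_{xy}$, with $J_{xy}=J_{yx}\ge0$ and $t_{\alpha\beta}$ real and symmetric. In terms of the fluctuations $\eta_x=n_x-c$,

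$$
\sum_{\alpha,\beta}n_x^\alpha t_{\alpha\beta}n_y^\beta=t_0+t_1(\eta_x+\eta_y)+t_2\,\eta_x\eta_y, \tag{15}
$$

where

$$
t_0=c^2t_{AA}+2c(1-c)t_{AC}+(1-c)^2t_{CC},
$$

$$
t_1=c(t_{AA}-t_{AC})+(1-c)(t_{AC}-t_{CC}),\qquad t_2=t_{AA}+t_{CC}-2t_{AC}.
$$

**Theorem 2.** *Let the sites be independent, with $c\le\frac12$, $E_A\le E_C$ and $t_0,t_1,t_2\ge0$. Let $E_0$ be the bottom of the exact spectrum. Let $f(\varepsilon)$ be any of*

$$
(\mu-\varepsilon)^k,\qquad e^{-\beta\varepsilon},\qquad(\varepsilon-E)^{-1},
$$

*with $k=0,1,2,\dots$, $\mu\ge\bar E\equiv cE_A+(1-c)E_C$, $\beta\ge0$ and $E<E_0$. Then for all sites $x,y$ and all $P\prec Q$,*

$$
0\le f^{\rm BEB}_{xy}\le f^P_{xy}\le f^Q_{xy}\le f_{xy}\le f^{[Q]}_{xy}\le f^{[P]}_{xy}. \tag{16}
$$

*Along nested cells whose sides all grow without bound, the lower band edge of $\rho^Q$ decreases to $E_0$.*

*Proof.* We use a positivity argument in the style of Griffiths, in the fluctuation basis of the augmented space method [17]. The diagonal entries of $\mu-H$ are $\mu-\bar E+(E_C-E_A)\eta_x$. Together with Eq. (15), this shows that each entry of $(\mu-H)^k$ is a combination of ordered monomials $\eta_{x_1}\cdots\eta_{x_m}$. The coefficients are nonnegative and are the same in all the models. It suffices to order the averages of a monomial.

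Since $n_x^2=n_x$, every model obeys

$$
\eta_x^2=c(1-c)+(1-2c)\,\eta_x, \tag{17}
$$

where both coefficients are nonnegative. In the free model on $P$, divide a monomial into maximal runs of factors from one cell. If a run repeats a site, commute the two factors together and apply Eq. (17). Repeat with each resulting monomial. The length decreases at each step, so the process ends with

$$
\eta_{x_1}\cdots\eta_{x_m}=\kappa_0+\sum_w\kappa_w\,w,\qquad\kappa_0,\kappa_w\ge0, \tag{18}
$$

where each $w$ is a nonempty monomial in which no run repeats a site. Such a run has zero mean, by independence. By Eq. (6) the average of the monomial is $\kappa_0\ge0$.

The same reduction applies to the true alloy, with the whole lattice as one cell. It applies to a supercell after sites are also identified modulo the periods. So every monomial has a nonnegative average in every model.

Each model in the chain (16) obeys all the commutation and identification rules of the models to its left. An identity (18) derived in one model therefore holds in the next. There the averages of the $w$ are nonnegative, so the monomial has average at least $\kappa_0$. This proves Eq. (16) for powers. Summing $e^{-\beta H}=e^{-\beta\mu}\sum_k\beta^k(\mu-H)^k/k!$ proves it for exponentials.

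Every finite pattern has positive probability, so every configuration, periodic or not, satisfies $H\ge E_0$. In the free models, Eq. (16) gives $\tau[(e^{-\beta H^P})_{xx}]\le e^{-\beta E_0}$ for all $\beta\ge0$. Their diagonal spectral measures are thus supported in $[E_0,\infty)$, and by the Cauchy–Schwarz inequality so are the off-diagonal ones. The representation $(\varepsilon-E)^{-1}=\int_0^\infty e^{-\beta(\varepsilon-E)}d\beta$ now gives Eq. (16) for the Green function.

The lower edge of $\rho^Q$ equals $-\lim_{\beta\to\infty}\beta^{-1}\ln\int e^{-\beta\varepsilon}\rho^Q(d\varepsilon)$. It is therefore monotone in $Q$ and at least $E_0$. It tends to $E_0$ because $\rho^Q\to\rho$ weakly. ∎

Integrating the local Green functions from $-\infty$ to $E$ shows that Eq. (16) implies Eqs. (8) and (9) for $E<E_0$.

We finally turn to the model of Ref. [3] on the square and simple cubic lattices, with coordination numbers $Z=4$ and $Z=6$, and with $t,t'>0$. The pure bands are $[E_\alpha-Zt,\,E_\alpha+Zt]$. When $|E_A-E_C|>2Zt$, Theorem 1 applies throughout the gap between them, for every $t'$, every $c$ and every clustering law.

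For this model $t_0>0$, $t_1=(2c-1)(t-t')$ and $t_2=2(t-t')$. At $c=\frac12$ the species can be relabelled freely. So for independent sites at $c=\frac12$, Theorem 2 applies for all site energies whenever $t'\le t$.

A small-hopping expansion shows the size of the corrections and the need for the hypotheses. Fix $t'/t$ and a real $E\neq E_A,E_C$, and define

$$
X=\begin{pmatrix}g_A&0\\0&-g_C\end{pmatrix}\begin{pmatrix}t&t'\\t'&t\end{pmatrix},\qquad \mathrm{tr}\,X^2=t^2(g_A^2+g_C^2)-2t'^2g_Ag_C .
$$

For small $t$, and up to a term common to all methods, $\Lambda$ is the average per site of $-\sum_k\mathrm{Tr}(g\mathcal T)^k/k$. Only even $k$ contribute. Put $\chi_A=1$ and $\chi_C=-1$. For neighbouring sites, $\mathrm{Cov}(n_x^\alpha,n_y^\beta)=c(1-c)p\,\chi_\alpha\chi_\beta$, so the term $k=2$ gives

$$
\Lambda^{\rm BEB}-\Lambda=\tfrac Z2\,c(1-c)\,p\;\mathrm{tr}\,X^2+O(t^4). \tag{19}
$$

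For independent sites the first difference occurs at $k=4$. It comes only from closed walks that alternate between two cells. For rectangular cells these are the walks $x,y,x,y$ along a bond joining the two cells. Let $h_x,h'_x$ be functions of $n_x$ and $h_y,h'_y$ functions of $n_y$. Eq. (6) gives

$$
\langle h_xh_yh'_xh'_y\rangle-\tau(h_xh_yh'_xh'_y)=\mathrm{Cov}(h_x,h'_x)\,\mathrm{Cov}(h_y,h'_y).
$$

Using $\mathrm{Cov}(n_x^\alpha,n_x^\beta)=c(1-c)\chi_\alpha\chi_\beta$, we find

$$
\Lambda^P-\Lambda=\tfrac{Z_P}{4}\,c^2(1-c)^2\,\mathrm{tr}\,X^4+O(t^6), \tag{20}
$$

where $Z_P$ is the mean number of neighbours of a site that lie outside its cell. Thus 2-site cells remove one quarter of this leading BEB error on the square lattice, and one sixth on the simple cubic lattice.

For $t'=t$ and $E_A\ne E_C$ we have $\mathrm{tr}\,X^2=t^2(g_A-g_C)^2>0$. By Eq. (19), an ordering tendency, $p<0$, then reverses the inequality between $\Lambda^{\rm BEB}$ and $\Lambda$ at small $t$. So the clustering hypothesis of Theorem 1 cannot be omitted.

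For $t'>t$ one can choose $g_A,g_C>0$ with $g_A/g_C+g_C/g_A=2t'^2/t^2$. Then $\mathrm{tr}\,X^2=0$, and

$$
\mathrm{tr}\,X^4=(\mathrm{tr}\,X^2)^2-2(\det X)^2=-2g_A^2g_C^2\,(t'^2-t^2)^2<0 .
$$

At small $t$ this energy lies below the spectrum, and Eq. (20) gives $\Lambda^{\rm BEB}<\Lambda$. So multiplicativity cannot be omitted from case (b). Rescaling all energies turns this into a counterexample at any prescribed $t'>t$. For the equiatomic alloy with independent sites, the ordering (16) therefore holds for all site energies if and only if $t'\le t$.

The two parameter sets plotted in Ref. [3] have $t'>t$ and overlapping bands, and lie outside our hypotheses. We have not decided whether the ordering below the spectrum holds for $t'<t$ and $c\ne\frac12$. Our bounds concern the molecular and BEB theories, and we make no claim for the translation invariant 2-site schemes of Ref. [3] or for those of Refs. [6,7].

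---

[1] P. Soven, Phys. Rev. 156, 809 (1967); D. W. Taylor, Phys. Rev. 156, 1017 (1967).

[2] J. A. Blackman, D. M. Esterling and N. F. Berk, Phys. Rev. B 4, 2412 (1971).

[3] C. I. Ventura and R. A. Barrio, *Self-consistent cluster CPA methods and the nested CPA theory*, arXiv:cond-mat/9912305.

[4] B. G. Nickel and W. H. Butler, Phys. Rev. Lett. 30, 373 (1973).

[5] M. Tsukada, J. Phys. Soc. Jpn. 26, 684 (1969); F. Ducastelle, J. Phys. C 7, 1795 (1974); A. Gonis and J. W. Garland, Phys. Rev. B 16, 1495 and 2424 (1977).

[6] R. Mills and P. Ratanavararaksa, Phys. Rev. B 18, 5291 (1978); T. Kaplan, P. L. Leath, L. J. Gray and H. W. Diehl, Phys. Rev. B 21, 4230 (1980).

[7] M. Jarrell and H. R. Krishnamurthy, Phys. Rev. B 63, 125102 (2001).

[8] R. Zhang, Z. Cheng and C. A. Marianetti, arXiv:2612.02933.

[9] P. Neu and R. Speicher, J. Stat. Phys. 80, 1279 (1995); arXiv:cond-mat/9410064.

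[10] O. Arizmendi and S. G. G. Johnston, *Free probability via entropic optimal transport*, arXiv:2309.12196.

[11] O. Heinävaara, *Convolution comparison measures*, arXiv:2602.10373.

[12] H. Shiba, Prog. Theor. Phys. 46, 77 (1971).

[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22, 89 (1971); S. Karlin and Y. Rinott, J. Multivariate Anal. 10, 467 (1980).

[14] D. V. Voiculescu, K. J. Dykema and A. Nica, *Free Random Variables* (AMS, Providence, 1992).

[15] B. Fuglede and R. V. Kadison, Ann. Math. 55, 520 (1952).

[16] G. G. Lorentz, Amer. Math. Monthly 60, 176 (1953).

[17] R. B. Griffiths, J. Math. Phys. 8, 478 (1967); A. Mookerjee, J. Phys. C 6, L205 (1973).
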